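\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}\newcommand{\DD}{\mathbb D}
\newcommand{\gh}{\mathfrak h}\newcommand{\gc}{\mathfrak c}\newcommand{\gm}{\mathfrak m}
\newcommand{\cJ}{\mathcal J}\newcommand{\cZ}{\mathcal Z}\newcommand{\cP}{\mathcal P}
\newcommand{\Si}{\Sigma}\newcommand{\al}{\alpha}\newcommand{\de}{\delta}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sha}{\operatorname{Sha}}\newcommand{\Sel}{\operatorname{Sel}}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}
\newenvironment{pf}{\noindent\emph{Proof.} }{$\Box$\medskip}

\begin{document}

\begin{center}
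{\Large\bf Characteristic Classes and Integrable Systems.\\[1mm] Completeness of the Construction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Hitchin system can be modified without changing its action variables by passing to bundles with another characteristic class, or by changing the lattice of periods. We classify all such modifications, for every simple group $G$ and for curves of any genus with marked points, under a mild positivity assumption. Every algebraic integrable system over the Hitchin base with the same action variables, up to rational linear combinations, is birational to a Hitchin system of $G$ or of its Langlands dual, with some characteristic class, divided by a subgroup of $H^1(\Si,\cZ)$, where $\cZ$ is the center. The main step is the calculation of the Tate--Shafarevich group of the Hitchin fibration. It is trivial if a generic coadjoint orbit is fixed at some marked point, and is equal to $\cZ$ otherwise. In the latter case the characteristic class of the bundle is recovered from Duistermaat's obstruction to global angle variables. For elliptic curves we obtain the complete list of modified spin Calogero--Moser systems.
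\end{abstract}

\tableofcontents

\section{Introduction}

Two questions are answered below. The first concerns the family of abelian varieties defined by a Hitchin system: we find its twisted forms and all families isogenous to it. The second is the reason for asking the first: we list all algebraic integrable systems that have the same action variables as a given Hitchin system. The list shows that the construction of integrable systems from topologically non-trivial bundles, given by Levin, Olshanetsky, Smirnov and Zotov \cite{LOSZ} for elliptic curves, is complete, and that it is complete in every genus.

\bigskip
\textbf{1. Torsors and isogenies.}\\
Let $G$ be a simply-connected complex simple group with center $\cZ$, and let $\Si$ be a compact Riemann surface with marked points. The Hitchin system \cite{Hi,Ma1,Bo} is a fibration of the moduli space of Higgs bundles over an affine space $B$. At each marked point we either fix a generic coadjoint orbit or leave the residue free. In the second case the phase space is a Poisson manifold. Poles of higher order are also allowed. The generic fiber is a torsor under an abelian variety $A$ over the field $\C(B)$.

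Every characteristic class $\zeta\in H^2(\Si,\cZ)=\cZ$ gives a torsor $M_\zeta$ under the same $A$ \cite{HT,DP}. The torsors that have local sections near a general point of each hypersurface of $B$ form the Tate--Shafarevich group $\Sha(A)$. We prove that it consists of the torsors $M_\zeta$, and that
\begin{equation}\label{sha}
\Sha(A)=\begin{cases}\cZ&\text{if no orbit is fixed,}\\ 0&\text{otherwise}\end{cases}
\end{equation}
(Theorem \ref{tsha}). The fact that the $M_\zeta$ become isomorphic once an orbit is fixed is the Symplectic Hecke Correspondence of \cite{LOZ}. Tate--Shafarevich twists of compact Lagrangian fibrations were studied in \cite{Ma2,AR,Ki}. In particular, Markman \cite{Ma2} described general fibrations of $K3^{[n]}$ type as twists of Beauville--Mukai systems. We know of no earlier calculation of this group for Hitchin systems.

The group $H^1(\Si,\cZ)$ acts on $M_\zeta$ by translations along the fibers. Its subgroups $\Gamma$ give isogenous families $M_{\zeta,\Gamma}(G)=M_\zeta/\Gamma$. The simply-connected group $G^\vee$ with the dual root system gives more of them \cite{DP}. We prove that there are no other isogenous families (Theorem \ref{tlat}). For ${\rm SL}(n)$ the monodromy of the Hitchin fibration was found by Baraglia \cite{Ba}, after the rank two case \cite{BS}. His vanishing cycles are the model for ours.

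Both theorems come from one property of the regular centralizer. Its torsion subsheaf has no cohomology on the lines along which only the invariant polynomial of highest degree varies. This gives a purity theorem for it (Proposition \ref{ppur}), with a proof that is uniform in the root system.

\bigskip
\textbf{2. Integrable systems.}\\
By a \emph{form} of the Hitchin system we mean an algebraic integrable system over $B$ whose action variables are rational linear combinations of the Hitchin ones (Definition \ref{dform}). No bundles, Lax operators or spectral curves are assumed to exist for it, and its singular fibers are arbitrary. The main result (Theorem \ref{tmain}) is
$$
\boxed{\text{every form is equivalent to one of the systems }M_{\zeta,\Gamma}(G),\ M_{\zeta,\Gamma}(G^\vee).}
$$
The group and the subgroup $\Gamma$ are determined by the form. So is $\zeta$, if no orbit is fixed.

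In that case $\zeta$ is even a topological invariant of the integrable system. We prove that it is determined by Duistermaat's Chern class \cite{Du} of the bundle of Liouville tori, so that exactly one characteristic class admits global angle variables (Theorem \ref{tang}).

In gauge theory the quotients $M_\zeta/\Gamma$ appear as global variants of theories of class $S$. These are defined for simply-laced groups, and they are labelled by maximal isotropic subgroups $\Gamma$ \cite{GMN,Ta}. Corollary \ref{cpol} derives both rules from the integrable system alone. Principally polarized forms exist only for simply-laced groups, and they correspond to the maximal isotropic subgroups.

For an elliptic curve with one marked point the $M_\zeta$ are the modified Calogero--Moser systems of \cite{LOSZ}. The different configuration spaces listed there correspond to $\Gamma=H^1(\Si,\cZ')$ with $\cZ'\subset\cZ$. The complete list is longer, since $\Gamma$ is any subgroup of $\cZ\times\cZ$. Its size is given in Table 1.

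\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G$&$\cZ$&fixed generic orbit&free residue\\
\hline
$A_{n-1}$, $n\ge4$&$\mu_n$&$\sum_{i,j|n}\gcd(i,j)$&$n\sum_{i,j|n}\gcd(i,j)$\\
$B_n$, $C_n$&$\mu_2$&10&20\\
$D_{2n}$&$\mu_2\times\mu_2$&67&268\\
$D_{2n+1}$&$\mu_4$&15&60\\
$E_6$&$\mu_3$&6&18\\
$E_7$&$\mu_2$&5&10\\
$E_8$&1&1&1\\
$F_4$, $G_2$&1&2&2\\
\hline
\end{tabular}

\medskip
\textbf{Table 1.} The number of forms of the elliptic spin Calogero--Moser system.
\end{center}

We do not treat fixed non-generic orbits, nor the few systems of small degree excluded by (\ref{amp}). Notation for root systems is collected in the Appendix.

\section{Hitchin systems and their forms}

\subsection*{Higgs bundles}

Let $\Si$ have genus $g$ and canonical bundle $K$. Let $D=D_0+D_1$, where $D_0$ and $D_1$ are effective divisors with disjoint supports, and put $L=K(D)$. A Higgs bundle is a pair $(E,\Phi)$ with $\Phi\in H^0(\Si,{\rm ad}\,E\otimes L)$. It is \emph{regular} if $\Phi(x)$ is a regular element for every $x$. Its invariants
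$$
a=(a_1,\dots,a_r),\qquad a_i=f_i(\Phi)\in H^0(\Si,L^{d_i}),
$$
form a section of a bundle with fiber $\gc=\gh/W$. The preimage of this section in $\gh\otimes L$ is the cameral curve $\Si_a$. It is a $W$-covering of $\Si$, branched at the zeros of the discriminant $\Delta(a)$.

Fix the restriction of $a$ to $D_0$, in such a way that $\Delta(a)\ne0$ at the points of $D_0$. At a simple pole this fixes a generic coadjoint orbit. Let $B$ be the affine space of all $a$ with this restriction, and let $\F=\C(B)$. Restriction to $D_1$ is an affine map $B\to\gm$ onto the space of values of the Casimir functions. Put $L_i=L^{d_i}(-D_0)$. Throughout the paper we assume that
\begin{equation}\label{amp}
\deg L>0,\qquad \text{no $L_i$ has base points outside $D_0$},\qquad \deg L_r\ge\max(2g+1,3).
\end{equation}
For $g\ge1$ the first condition implies the others, except possibly for ${\rm SL}(2)$ with $\deg L\le2$ and ${\rm SL}(3)$ with $\deg L=1$.

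Let $B^\circ\subset B$ be the open set where $\Delta(a)$ has only simple zeros. In Section 4 we define an open set $B'\supset B^\circ$ whose complement has codimension at least two.

\subsection*{Abelianization}

We use the following known facts. They hold for $G$ and for $G^{ad}=G/\cZ$, with maximal torus $T$.

\medskip
\textbf{(H1)} \cite{DG,Ng}. Let $J_a$ be the sheaf on $\Si$ of $W$-equivariant maps $t:\Si_a\to T$ such that $\al(t)=1$ wherever the root $\al$ vanishes. These sheaves form a smooth commutative group scheme $J$ over $\Si\times B$, the regular centralizer, and ${\rm Lie}\,J_a=\bigoplus_iL^{1-d_i}$. Regular Higgs bundles with invariants $a$ form a torsor under the groupoid of $J_a$-torsors. For $G^{ad}$ the fibers of $J$ are connected, and the Kostant section gives a regular Higgs bundle for each $a$. Its characteristic class is
$$
\zeta_0=\exp(2\pi i\deg D\cdot\rho^\vee).
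$$

\textbf{(H2)} \cite{Fa,DP,Ng}. If $\Si_a$ is smooth and connected, the identity component of $H^1(\Si,J_a)$ is an abelian variety. For $G$ the group $H^1(\Si,J_a)$ is connected. For $G^{ad}$ its group of components is $\cZ$, and the components are distinguished by the characteristic class.

\textbf{(H3)} \cite{Hi,Ma1,Bo,BD}. The moduli space of regular Higgs bundles is Poisson, and its symplectic leaves are the components of the fibers over $\gm$. A tangent vector $\dot a$ to a fiber of $B\to\gm$ defines $\dot\lambda=(\partial f)^{-1}\dot a$, where $\partial f$ is the Jacobi matrix of the $f_i$. This is an equivariant $\gh$-valued section of the dualizing sheaf of $\Si_a$. Serre duality identifies the cotangent space $T_a^*$ of the fiber with $H^1(\Si,{\rm Lie}\,J_a)$, and the Hamiltonian flows are given by the exponential map to $H^1(\Si,J_a)$. For $a\in B^\circ$ the periods of these flows span the rational space
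\begin{equation}\label{H}
H=H^1(\Si_a,Q^\vee\otimes\Q)^W\subset T^*_a,\qquad v:\dot a\longmapsto\int_{\Si_a}(v\wedge\dot\lambda).
\end{equation}

Formula (\ref{H}) fixes the normalization of the Poisson bracket. The space $H$ is the same for $G$ and $G^\vee$.

From now on $J$ refers to $G^{ad}$, unless the contrary is stated. We write $\cJ_n$ for its $n$-torsion subsheaf and put $\cJ=\bigcup_n\cJ_n$. The groups $\cP_a=H^1(\Si,J_a)$ form a family $\cP$, with identity component $\cP^\circ$. Cohomology of schemes is \'etale cohomology, except in the analytic arguments with periods. For the constructible sheaves $\cJ_n$ we compute it in the classical topology.

\subsection*{Characteristic classes and isogenies}

Let $M_\zeta^{ad}\to B'$ be the moduli space of regular $G^{ad}$-Higgs bundles with characteristic class $\zeta$. They have no automorphisms: $H^0(\Si,J_a)$ has zero Lie algebra, and it has no torsion by Proposition \ref{psp} below. So $M^{ad}_\zeta$ is an algebraic space, smooth over $B'$. It maps onto $B'$. Indeed, at a point where $\Delta(a)\neq0$ we can modify the Kostant section by any coweight, and so reach any class $\zeta$.

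Lift the bundles to the conformal group $CG$ of \cite{LOSZ}, with a fixed induced $CG/G$-bundle of the degree prescribed by $\zeta$. The lifts form an unramified covering $M_\zeta\to M_\zeta^{ad}$ with group $H^1(\Si,\cZ)$. For $\zeta=1$ this is the usual Hitchin system of $G$. For a subgroup $\Gamma\subset H^1(\Si,\cZ)$ put
$$
M_{\zeta,\Gamma}(G)=M_\zeta/\Gamma .
$$
Its generic fiber is a torsor under $A_\Gamma=A/\Gamma$, where $A$ is the abelian variety of (H2) for the group $G$. For the largest $\Gamma$ we have $A_\Gamma=\cP^\circ$.

\subsection*{Forms}

\begin{defi}\label{dform}
A form of the Hitchin system is a smooth irreducible algebraic space $X$ with a morphism $f:X\to B$, such that $X\to\gm$ is smooth and carries a symplectic form $\omega$ along its fibers, and such that the following conditions hold.

{\rm(F1)} Over a dense open subset of $B$ the map $f$ is smooth and projective, with connected Lagrangian fibers.

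{\rm(F2)} The image of $f$ contains a general point of every hypersurface of $B$.

{\rm(F3)} The period lattice of the Hamiltonian flows on a general fiber spans $H\subset T_a^*$ over $\Q$.

Two forms are equivalent if there is a birational map $\varphi:X\dashrightarrow X'$ over $B$ with
\begin{equation}\label{eq}
\varphi^*\omega'=c\,\omega+f^*\beta .
\end{equation}
Here $c\in\Q_{>0}$, and $\beta$ is a closed polynomial $2$-form along the fibers of $B\to\gm$.
\end{defi}

Condition (F2) holds if $f$ is proper. The periods in (F3) are the differentials of the action variables. The magnetic term $\beta$ does not affect the equations of motion. Moreover $\beta=d\theta$ for a polynomial 1-form $\theta$, and the time one flow defined by $\pm\theta$ removes it. Thus equivalent forms are related by a holomorphic canonical transformation over a dense open subset of $B$, up to the factor $c$.

The systems $M_{\zeta,\Gamma}(G)$ and $M_{\zeta,\Gamma}(G^\vee)$ are forms.

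\section{The regular centralizer and the Coxeter element}

Let $e=\partial/\partial f_r$. An \emph{$e$-line} is a line $\ell\subset\gc$ on which $f_1,\dots,f_{r-1}$ are constant. Let $u_1,\dots,u_s$ be the zeros of $\Delta$ on $\ell$. Join them to a base point by disjoint paths and lift the paths to $\gh$. This realizes the root systems $R_{u_j}$ as subsystems of $R$. The statement on multiplicities in the next lemma is known, see \cite[Section 5]{Be}.

\begin{lem}\label{lline}
We have $Q=\bigoplus_jQ_{u_j}$, and $\Delta|_\ell$ vanishes at $u_j$ to order exactly $\rk u_j$.
\end{lem}

\begin{pf}
Let $y$ be the regular eigenvector of a Coxeter element from (A4). Then $f_i(y)=0$ for $i<r$. So the $e$-line $\ell_0$ through the origin meets the discriminant only at the origin, and its preimage is the orbit of $\C y$. Since $\Delta$ has degree $rh$, it is monic of degree $r$ in $f_r$, up to a constant factor.

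The projective closure of the preimage of $\ell$ is a complete intersection curve, so it is connected. Its points at infinity are the regular lines $w\C y$, and it is smooth there. Hence the preimage of $\ell$ is itself connected. This means that the groups $W_{u_j}$ generate $W$. By (A3) we get $\sum Q_{u_j}=Q$, so $\sum\rk u_j\ge r$.

On the other hand, by (A2) the order of $\Delta|_\ell$ at $u_j$ is at least $\rk u_j$, and the sum of these orders is $r$. Therefore all the inequalities are equalities.
\end{pf}

Locally on $\Si$ the sheaf $\cJ_n$ is pulled back from a sheaf on $\gc$, which we denote by the same letter. By (H1) its stalk at $u$ is $\Hom(Q/Q_u,\Z/n)$.

\begin{prop}\label{ppur}
$\bullet$ $H^i(\gc,\cJ_n)=0$ for all $i$.\\
$\bullet\bullet$ The local cohomology sheaves of $\cJ_n$ along a stratum of rank $k\ge1$ are locally constant, and they vanish in degrees less than $2k-1$.
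\end{prop}

\begin{pf}
Retract an $e$-line $\ell$ onto the union of the chosen paths. Then its cohomology with coefficients in $\cJ_n$ is computed by the complex
$$
\Hom(Q,\Z/n)\longrightarrow\bigoplus_j\Hom(Q_{u_j},\Z/n),
$$
which is acyclic by Lemma \ref{lline}.

Let ${\rm pr}=(f_1,\dots,f_{r-1}):\gc\to\C^{r-1}$. Since $\Delta$ is monic in $f_r$, locally on $\C^{r-1}$ the sheaf $\cJ_n$ is locally constant outside a disc in the variable $f_r$. So base change holds for ${\rm pr}$, and $R\,{\rm pr}_*\cJ_n=0$. This proves the first statement.

It also shows that the cohomology of $\gc\setminus\ell_0$ vanishes, and hence so does the cohomology with support in $\ell_0$. The sheaf is locally constant near $\ell_0\setminus0$, which has codimension $r-1$. The exact sequence of supports gives
\begin{equation}\label{loc}
H^i_{\{0\}}(\gc,\cJ_n)=H^{i-2r+1}(\ell_0\setminus0,\cJ_n).
\end{equation}
This proves the second statement for the origin.

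Near a point $u$ of rank $k$ the space $\gc$ is a product as in (A1). There $\cJ_n$ contains the constant sheaf $\Hom(Q/Q_u,\Z/n)$. The quotient is a direct sum of the sheaves $\cJ_n$ of the irreducible components of $R_u$, pulled back from the corresponding factors. The constant sheaf has local cohomology only in degree $2k$. By (\ref{loc}), a component of rank $k'$ contributes only in degrees at least $2k'-1+2(k-k')=2k-1$.
\end{pf}

\section{The discriminant}

Let $\Si^0=\Si\setminus D_0$. By (\ref{amp}), for $x\in\Si^0$ the value $a(x)$ can be prescribed arbitrarily. The bundle $L_r$ is very ample and has at least three independent sections. So, by adding $\phi e$ with $\phi\in H^0(\Si,L_r)$, we can also prescribe $a_r'(x)$. For all but finitely many $x$ we can prescribe $a_r''(x)$ as well.

\begin{prop}\label{pdis}
There is an open set $B'\supset B^\circ$, with complement of codimension at least two, such that $B'\setminus B^\circ$ is smooth and has the following description. For $a\in B'\setminus B^\circ$ the zeros of $\Delta(a)$ have order at most two, and either

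{\rm(I)} there is one double zero $x$, and $\rk a(x)=1$, or

{\rm(II)} $\rk a(x)=2$ at every double zero $x$.

\noindent The points of type {\rm(I)} form one irreducible hypersurface for each root length. The locus where $\Delta(a)$ vanishes identically has codimension at least three.
\end{prop}

\begin{pf}
Fix $x\in\Si^0$ and consider the condition ${\rm ord}_x\Delta(a)\ge3$. The condition $\rk a(x)\ge3$ has codimension three. If $\rk a(x)=2$, then by Lemma \ref{lline} the quadratic part of $\Delta$ does not vanish on $e$. So we get a third, non-trivial, equation on $a_r'(x)$. If $\rk a(x)=1$, then $d\Delta(e)\ne0$, and we get one equation on $a_r'(x)$ and one on $a_r''(x)$.

Thus the condition has codimension at least three for all but finitely many $x$, and at least two for every $x$. This proves the last statement. It also allows us to remove all $a$ with a zero of order greater than two.

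Consider the pairs $(x,a)$ for which $\rk a(x)=1$ and $x$ is a multiple zero. They form an affine bundle over the rank one strata of the bundle of spaces $\gc$ over $\Si^0$. So there is one irreducible family of dimension $\dim B-1$ for each root length. For a general pair the zero is exactly double. Hence the family projects onto a dense subset of an irreducible hypersurface $Y\subset B$, with tangent hyperplane
$$
T_aY=\{\dot a:\ d\Delta(\dot a(x))=0\}.
$$

Suppose that a second double zero $x'\ne x$ persists along $Y$. Then $T_aY$ contains all $\dot a$ with $\dot a(x')=0$. For $\rk a(x')=1$ this follows from the same formula. For $\rk a(x')=2$, the hyperplane $T_aY$ is defined by the condition that $\dot a(x')$ lies in the span of $a'(x')$ and the tangent space of the stratum. But a variation $\phi e$ with $\phi(x')=0$ and $\phi(x)\ne0$ is not in $T_aY$. So a general point of $Y$ has type (I). It remains to remove a closed subset of codimension two.
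\end{pf}

Let $x$ be a double zero for $a_0\in B'$, put $u=a_0(x)$, and let $\DD$ be a small disc around $x$. For a nearby $a\in B^\circ$ the disc contains two branch points. Join them by an arc in $\DD$ and lift the arc to $\Si_a$. Let $\al$ and $\beta$ be the roots that vanish at its ends. In case (I) we take $\beta=\al$.

\begin{lem}\label{lnode}
The curve $\Si_{a_0}$ has nodes over $x$, and $\al,\beta$ generate $Q_u$.
\end{lem}

\begin{pf}
Let $z$ be a coordinate centered at $x$. In rank one the curve is locally $v^2=z^2$. For $R_u=A_1\times A_1$ it is $v^2=\xi(z)$, $w^2=\eta(z)$, where $\xi$ and $\eta$ have simple zeros. In the remaining cases we use (A5). As the zero of $\Delta$ is double, $\eta$ is a coordinate on $\Si$, and $\xi=\psi(\eta)$ with $\psi(0)=0$. The curve is $vw=\psi((v^m+w^m)/2)$ with $m\ge3$.

In each case this is a node. Its smoothing is connected, so $s_\al$ and $s_\beta$ generate $W_u$. Now apply (A3).
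\end{pf}

\begin{lem}\label{lcon}
For $a\in B^\circ$ the curve $\Si_a$ is connected and $H^0(\Si,\cJ_a)=0$. If $a$ is close to a point of type {\rm(I)}, then even $H^0(\Si\setminus\DD,\cJ_a)=0$.
\end{lem}

\begin{pf}
Let $a_0$ lie in $B^\circ$ or have type (I). Let $C$ be a component of the normalization of $\Si_{a_0}$, with Galois group $W'$ over $\Si$. A root $\beta$ is a section of the pull-back of $L$ to $C$. It has $|W'|\deg L>0$ zeros, and all of them are simple. If one of them does not lie over the double zero $x$, it is a ramification point. Then $s_\beta\in W'$, and $\beta(t)=1$ for every section $t$ of $\cJ$ over $\Si\setminus x$. So it suffices to find such a zero for every $\beta$.

Suppose that all zeros of $\beta$ lie over $x$. There are only $|W'|$ points over $x$. So $\deg L=1$, and $\beta$ vanishes at all these points. Hence $W'$ preserves $\pm\beta$, and no other root vanishes over $x$. Then all other reflections lie in $W'$, so they preserve $\pm\beta$. This forces $r=1$ and $\deg L_r\le2$, contrary to (\ref{amp}).
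\end{pf}

\section{Period lattices and vanishing cycles}

\subsection*{The two lattices}

Fix $a\in B^\circ$ and put $\Pi=\pi_1(B^\circ,a)$. Since $B$ is an affine space, $\Pi$ is generated by the meridians of the components of $B'\setminus B^\circ$. Let $U\subset\Si$ be the complement of the branch points. The lattices $Q^\vee$ and $P^\vee$ define local systems on $U$, and $H$ is the image of $H^1_c(U,Q^\vee\otimes\Q)$ in $H^1(U,Q^\vee\otimes\Q)$. Put
$$
V_+={\rm im}\,H^1_c(U,P^\vee),\qquad V_-=H\cap{\rm im}\,H^1(U,Q^\vee).
$$
The next lemma is a form of the duality theorem of Donagi and Pantev \cite{DP}.

\begin{lem}\label{ldual}
The period lattices of $M^{ad}_\zeta$ and $M_\zeta$ are $V_+$ and $V_-$. The lattices $V_-(G)$ and $V_+(G^\vee)$ are dual under the intersection pairing.
\end{lem}

\begin{pf}
For $G^{ad}$ the exponential map ${\rm Lie}\,J_a\to J_a$ is surjective. Its kernel is the direct image of $P^\vee$ from $U$, and $H^1_c(U,P^\vee)$ maps onto the first cohomology of this direct image. This gives $V_+$.

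For $G$ the coroots are primitive, so $\al(t)=1$ is equivalent to $s_\al t=t$. Hence the torsion subsheaf of $J_a$ is the direct image of $Q^\vee\otimes\Q/\Z$, and its first cohomology embeds in $H^1(U,Q^\vee\otimes\Q/\Z)$. It also embeds in $H^1(\Si,J_a)$, because $H^0(\Si,J_a)$ is finite and $J_a$ is uniquely divisible modulo torsion. So $v\in H$ is a period exactly when it vanishes in $H^1(U,Q^\vee\otimes\Q/\Z)$, that is, when $v\in V_-$.

The last statement is Poincar\'e duality on $U$, since the coweight lattice of $G^\vee$ is dual to $Q^\vee$.
\end{pf}

By (H2) we have $V_+/V_-=H^1(\Si,\cZ)$. The period lattice of $M_{\zeta,\Gamma}$ is the preimage $V_\Gamma\subset V_+$ of $\Gamma$. The torsion subgroup of $\cP_a$ is $N=H^1(\Si,\cJ_a)$, and there is an exact sequence of $\Pi$-modules
\begin{equation}\label{N}
0\to H/V_+\to N\to\cZ\to0 .
\end{equation}

\subsection*{The Picard--Lefschetz formula}

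Let $a$ be close to a point of type (I). Choose standard generators of $\pi_1(U)$ so that $g_1,g_2$ go around the two branch points in $\DD$ and $g_1g_2=\partial\DD$. A cocycle representing $v\in H$ has $v(g_i)=k_i\al^\vee$. It sends $g_i$ to the affine reflection in the hyperplane $\al=k_i$.

Let $\de$ be the cocycle with $k_1=k_2=1$ that vanishes on the other generators, and put $\de^*(v)=k_1-k_2$. A meridian $\gamma$ acts by a half-twist, which replaces $(k_1,k_2)$ by $(2k_1-k_2,k_1)$. Hence
\begin{equation}\label{pl}
\gamma v=v\pm\de^*(v)\,\de ,
\end{equation}
where the sign depends only on the orientation conventions. We call $\de$ and its images under $\Pi$ the \emph{vanishing cycles}. By Proposition \ref{pdis}, the pairs $\pm(\de,\de^*)$ form one $\Pi$-orbit for each root length.

The class $\de$ lies in $V_-$. Up to sign it is Poincar\'e dual to the arc between the two branch points, with coefficient $\al^\vee$. It is also dual to the circle $\partial\DD$ with any coefficient $\varpi$ such that $\al(\varpi)=1$, as one sees by subtracting the coboundary of $\varpi$. Since $v(\partial\DD)=(k_1-k_2)\al^\vee$, it follows that
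\begin{equation}\label{dstar}
\pm\de^*\ \text{ is the intersection pairing with the vanishing cycle of }G^\vee .
\end{equation}

Let $p:\Si\times B'\to B'$ be the projection and $j:B^\circ\to B'$ the inclusion.

\begin{prop}\label{psp}
$\bullet$ The vector $\de$ is primitive in $V_+$, and $\de^*(V_-)=\de^*(V_+)=\Z$.\\
$\bullet\bullet$ The meridians of type {\rm(II)} act trivially on $H$. On $B'$ we have $p_*\cJ=0$ and $R^1p_*\cJ=j_*N$.
\end{prop}

\begin{pf}
For $t\in\Q$ the class of $t\de$ in $N$ is the torsor glued from the trivial torsors on $\DD$ and $\Si\setminus\DD$ by the element $\exp(2\pi it\varpi)$. If it is trivial, this element is a product of a section of $\cJ_a$ over $\DD$ and a section over $\Si\setminus\DD$. The first is killed by $\al$, and the second is trivial by Lemma \ref{lcon}. Hence $t\in\Z$, so $\de$ is primitive in $V_+$.

Apply this to $G^\vee$ and use (\ref{dstar}) and Lemma \ref{ldual}. We get $\de^*(V_-)=\Z$. Also $\de^*$ is integral on $V_+$, since the vanishing cycle of $G^\vee$ lies in $V_-(G^\vee)$.

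Now let $a$ be close to $a_0\in B'\setminus B^\circ$. Outside the discs $\DD$ the family of sheaves is topologically trivial. The cohomology of $\cJ_a$ on a disc is computed by the complex
$$
(\al,\beta):\ T_{tors}\longrightarrow(\Q/\Z)^2 .
$$
By Lemma \ref{lnode} its kernel is the stalk of $\cJ_{a_0}$ at $x$. Its cokernel is zero in case (II) and $\Q/\Z$ in case (I). Thus $H^0(\Si,\cJ_{a_0})=H^0(\Si,\cJ_a)=0$.

In case (II) the specialization map $H^1(\Si,\cJ_{a_0})\to N$ is an isomorphism. So the meridian acts trivially on $N$, and hence on $H$.

In case (I) the specialization map identifies $H^1(\Si,\cJ_{a_0})$ with the kernel of a map $N\to\Q/\Z$. This map extends $\de^*$ modulo $\Z$, so it is already surjective on $H/V_+$. The meridian is the identity on the kernel. Therefore (\ref{pl}) holds on all of $N$. Since $\de$ is primitive, the kernel is exactly $N^\gamma$. The proposition follows by proper base change.
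\end{pf}

\begin{lem}\label{lpair}
Suppose that $R$ is not simply laced, and let $q\in\{2,3\}$ be the ratio of the squared root lengths. There are vanishing cycles $\de_1$ for a short root and $\de_2$ for a long root such that
$$
\de_1^*(\de_2)=\pm1,\qquad\de_2^*(\de_1)=\pm q .
$$
\end{lem}

\begin{pf}
Take $u\in\gc$ with $R_u$ of type $B_2$ or $G_2$. By (A5) the discriminant near $u$ is $\eta=\pm\xi^q$, and by Lemma \ref{lline} we have $d\eta(e)\neq0$. Take a general $x\in\Si^0$. Choose $a_0\in B$ with $a_0(x)=u$, $\eta'(x)=0$ and $\eta''(x)\neq0$. Changing $a_r''(x)$ changes $\eta''(x)$ but not $\xi'(x)$. So we can make $|\xi'(x)|^2/|\eta''(x)|$ as small as we like.

For $a$ near $a_0$ there is a coordinate $w$ on $\Si$ near $x$ in which
$$
\eta=\eta_0+w^2,\qquad \xi=\xi_0+\kappa w+O(w^2),
$$
with $\kappa$ small. The map $a\mapsto(\xi_0,\eta_0)$ is a submersion, since we can vary $a(x)$ freely while keeping $\eta'(x)=0$. Put $\xi_0=\varepsilon>0$, $\eta_0=\varepsilon^q\theta$ and $w=\varepsilon^{q/2}s$. The four branch points near $x$ satisfy
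$$
\theta+s^2=\pm\bigl(1+\kappa\varepsilon^{q/2-1}s+O(\varepsilon^{q-1})\bigr)^q .
$$
For small $\kappa$ and $\varepsilon$ this is a small perturbation of $\theta+s^2=\pm1$.

In this model, as $\theta$ goes from $0$ to $1$, the points $s=\pm1$ collide along the real segment. As $\theta$ goes from $0$ to $-1$, the points $s=\pm i$ collide along the imaginary segment. After a small perturbation these two paths in $B$ lie in $B^\circ$, except for their ends, which have type (I).

At $\theta=0$ the two segments cross once, transversally, at $s=0$. Along them $(\xi,\eta)$ goes from $(\varepsilon,0)$ to the two walls of the real chamber $|\eta|<\xi^q$. So the corresponding roots are, up to sign, the simple roots $\al$ (short) and $\beta$ (long) of $R_u$. Hence $\de_1^*(\de_2)=\pm\al(\beta^\vee)=\pm1$ and $\de_2^*(\de_1)=\pm\beta(\al^\vee)=\pm q$.
\end{pf}

\section{The vanishing theorem}

\begin{theor}\label{tvan}
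$\bullet$ $H^1(\Si\times B',\cJ)=0$.\\
$\bullet\bullet$ The map $H^2(\Si\times B',\cJ)\to H^2(\Si\times B',J)$ is zero. If $D_0=0$, then $H^2(\Si\times B',\cJ)=0$.
\end{theor}

\begin{pf}
It suffices to treat $\cJ_n$. We first prove the statements with $B$ in place of $B'$.

By (\ref{amp}) the evaluation map $(x,a)\mapsto a(x)$ makes $\Si^0\times B$ an affine bundle over the bundle of spaces $\gc$ on $\Si^0$. By Proposition \ref{ppur} all cohomology of $\cJ_n$ on $\Si^0\times B$ vanishes. So the cohomology of $\Si\times B$ equals the cohomology with support in $D_0\times B$. This settles the case $D_0=0$.

For a point $x$ of $D_0$, the group $J$ is a torus near $x\times B$, and it is constant on $x\times B$. Hence the cohomology of $\cJ_n$ with support in $x\times B$ is $P^\vee/nP^\vee$ in degree two, and zero in other degrees. These classes are the Kummer classes of the $J$-torsors obtained from the trivial torsor by the modifications $z^\mu$ at $x$, where $\mu\in P^\vee$. So they vanish in $H^2(\Si\times B,J)$.

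It remains to show that removing $S=\Si\times(B\setminus B')$ does not change the cohomology of $\cJ_n$ in degrees at most two. The set $S$ has codimension at least two. Its intersection with the divisor $\Delta(a(x))=0$ has codimension at least three, by the last statement of Proposition \ref{pdis}.

Split $S$ into smooth pieces, each lying over one stratum of $\gc$. A piece of codimension $c$ outside the divisor has local cohomology only in degree $2c\ge4$. Consider a piece of codimension $c\geq3$ over a stratum of rank $k\geq1$. It lies in $\Si^0\times B$, where the evaluation map is smooth. By Proposition \ref{ppur} it has local cohomology only in degrees at least
$$
(2k-1)+2(c-k)=2c-1\ge5 .
$$
Hence $H^i_S(\Si\times B,\cJ_n)=0$ for $i\le3$, as required.
\end{pf}

For a torsion $\Pi$-module $M$, let $\Sel(M)\subset H^1(\Pi,M)$ consist of the classes whose restriction to the cyclic group generated by any meridian is trivial. Thus $\Sel(M)=H^1(B',j_*M)$.

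\begin{cor}\label{cvan}
We have $N^\Pi=0$, and the map $\Sel(N)\to H^1(\F,\cP)$ is zero. If $D_0=0$, then $\Sel(N)=0$.
\end{cor}

\begin{pf}
By Proposition \ref{psp} and the Leray spectral sequence,
$$
N^\Pi=H^1(\Si\times B',\cJ),\qquad\Sel(N)\subset H^2(\Si\times B',\cJ).
$$
The group $J$ has no non-trivial sections over the geometric generic fiber of $p$. So, in the same way, $H^1(\F,\cP)\subset H^2(\Si_\F,J)$. These inclusions are compatible, and the corollary follows from Theorem \ref{tvan}.
\end{pf}

\section{Isogenies and torsors}

\subsection*{Invariant lattices}

\begin{theor}\label{tlat}
$\bullet$ The lattice $V_-$ is generated by the vanishing cycles, and $V_+$ consists of the $v\in H$ with $\de^*(v)\in\Z$ for all vanishing cycles.\\
$\bullet\bullet$ Every $\Pi$-invariant lattice $\Lambda\subset H$ of full rank equals $c\,V_\Gamma(G')$, where $c\in\Q_{>0}$, $G'\in\{G,G^\vee\}$, and $\Gamma\subset H^1(\Si,\cZ(G'))$. The triple $(c,G',\Gamma)$ is unique.
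\end{theor}

\begin{pf}
Suppose that all $\de^*(v)$ are integers. By (\ref{pl}) and Proposition \ref{psp}, the class of $v$ in $H/V_+\subset N$ is fixed by all meridians. It is zero by Corollary \ref{cvan}. This gives the description of $V_+$.

Apply it to $G^\vee$. By (\ref{dstar}), the lattice dual to the span of the vanishing cycles of $G$ is $V_+(G^\vee)$. By Lemma \ref{ldual} this span is $V_-(G)$.

Let $\Lambda$ be invariant. Write $\de^*(\Lambda)=m\Z$ with $m>0$. The number $m$ depends only on the root length, and $m\de\in\Lambda$ by (\ref{pl}). If $m$ is the same for all $\de$, the first part gives $mV_-\subset\Lambda\subset mV_+$. This settles the simply-laced case.

In the other cases let $m_1$ and $m_2$ correspond to short and long roots. By Lemma \ref{lpair} we have $m_2\in m_1\Z$ and $qm_1\in m_2\Z$. Since $q$ is prime, either $m_2=m_1$ or $m_2=qm_1$. The pairs $(\de,\de^*)$ for $G^\vee$ are $(\de_1,\de_1^*)$ and $(q\de_2,\de_2^*/q)$. So in the second case $m_1V_-(G^\vee)\subset\Lambda\subset m_1V_+(G^\vee)$.

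For the lattices $V_\Gamma(G)$ we have $(m_1,m_2)=(1,1)$, and for $V_\Gamma(G^\vee)$ we have $(m_1,m_2)=(1,q)$. This gives the uniqueness.
\end{pf}

\subsection*{The Tate--Shafarevich group}

For an irreducible hypersurface $Y\subset B$, let $\mathcal O_Y$ be the strict henselization of the local ring of $B$ along $Y$, and let $\F_Y$ be its fraction field. Put
$$
\Sha(A_\Gamma)=\ker\Bigl(H^1(\F,A_\Gamma)\to\prod_YH^1(\F_Y,A_\Gamma)\Bigr).
$$
The torsors $M_{\zeta,\Gamma}$ belong to this group, since they are smooth and surjective over $B'$.

The N\'eron model \cite{BLR} shows that $A_\Gamma(\F_Y)$ is an extension of a finite group by a divisible one. So $A_\Gamma(\F_Y)\otimes\Q/\Z=0$. Hence a class with values in the torsion subgroup $H/V_\Gamma$ gives a trivial torsor over $\F_Y$ exactly when it is trivial on the inertia group of $Y$. The Kummer sequence gives
\begin{equation}\label{kum}
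0\to A_\Gamma(\F)\otimes\Q/\Z\to\Sel(H/V_\Gamma)\to\Sha(A_\Gamma)\to0 .
\end{equation}

\begin{theor}\label{tsha}
If $D_0=0$, the map $\zeta\zeta_0^{-1}\mapsto[M_{\zeta,\Gamma}]$ is an isomorphism $\cZ\to\Sha(A_\Gamma)$. If $D_0\ne0$, then $\Sha(A_\Gamma)=0$.
\end{theor}

\begin{pf}
Consider first $A_\Gamma=\cP^\circ$. An element of $\Sha(\cP^\circ)$ lifts to $\Sel(H/V_+)$. By Corollary \ref{cvan} its image in $H^1(\F,\cP)$ is zero. So it comes from the connecting homomorphism $\cZ\to H^1(\F,\cP^\circ)$, that is, it is one of the components of $\cP$. The Kostant section identifies these components with the $M_\zeta^{ad}$.

If $D_0\ne0$, the modifications at a point of $D_0$ give a section of every component. So $\Sha(\cP^\circ)=0$.

Let $D_0=0$, and let $\partial:\cZ\to H^1(\Pi,H/V_+)$ be the connecting map of (\ref{N}). It is injective because $N^\Pi=0$. Since $\Sel(N)=0$, we have $\Sel(H/V_+)\subset\partial\cZ$. In particular
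\begin{equation}\label{fin}
\Sel(H/V_+)\ \text{ is finite.}
\end{equation}
The divisible group $\cP^\circ(\F)\otimes\Q/\Z$ in (\ref{kum}) is therefore zero. Hence $H^1(\Pi,H/V_+)$ embeds in $H^1(\F,\cP^\circ)$, and different components give different torsors.

For an arbitrary $\Gamma$, the map $\Sha(A_\Gamma)\to\Sha(\cP^\circ)$ is surjective, since it sends $M_{\zeta,\Gamma}$ to $M_\zeta^{ad}$. An element of its kernel comes from a homomorphism $\chi:{\rm Gal}(\bar\F/\F)\to V_+/V_\Gamma$. Its image in $H^1(\F,H/V_\Gamma)$ is trivial on all inertia groups.

Let $\gamma$ generate the inertia group of a hypersurface. Then $\chi(\gamma)\in(\gamma-1)(H/V_\Gamma)$. This subgroup is zero unless $\gamma$ has type (I), and in that case it is the image of $\Q\de$. But $\Q\de\cap V_+=\Z\de\subset V_\Gamma$ by Proposition \ref{psp}. So $\chi(\gamma)=0$ in all cases. Thus $\chi$ defines an unramified covering of the affine space $B$, and it is trivial.
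\end{pf}

\section{Classification of the integrable systems}

\subsection*{Multiple fibers}

Lagrangian fibrations can have multiple fibers \cite{HO}. The forms of a Hitchin system cannot.

\begin{prop}\label{pmul}
Let $f:X\to B$ be a form and $Y\subset B$ an irreducible hypersurface. Every component $E$ of $f^{-1}(Y)$ that dominates $Y$ has multiplicity one. In particular, $X$ has a section over $\mathcal O_Y$.
\end{prop}

\begin{pf}
If $Y$ does not dominate $\gm$, it is the preimage of a hypersurface of $\gm$. The statement then follows from the smoothness of $X\to\gm$. Otherwise we restrict everything to a general fiber over $\gm$.

Let $k$ be the multiplicity of $E$. Near a general point of $E$ there are coordinates in which $f(s,b,y)=(s^k,b)$, where $t=s^k$ is an equation of $Y$. Let $\Omega_\varepsilon\subset B$ be the region where $|t|<\varepsilon$ and $b$ lies in a fixed small ball. Since $\omega$ is non-degenerate, the Liouville volume of $f^{-1}(\Omega_\varepsilon)$ is at least $C_1\varepsilon^{2/k}$, with $C_1>0$.

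On the other hand, this volume is the integral over $\Omega_\varepsilon$ of the covolume of the period lattice in $T^*_a$. By (F3) this covolume is a constant multiple of the covolume of $V_+$. By (\ref{H}), the elements of $V_+$ are periods of sections of the relative dualizing sheaf of the family of cameral curves. By Lemma \ref{lnode} these curves have at most nodes. So the periods grow at most like $|\log|t||$, and the volume is at most $C_2\varepsilon^2|\log\varepsilon|^M$ for some $M$. Letting $\varepsilon\to0$ gives $k=1$.

By (F2) such a component $E$ exists, and $f$ is smooth at its general point. This gives the section.
\end{pf}

\subsection*{The main theorem}

\begin{theor}\label{tmain}
Assume {\rm(\ref{amp})}.\\
$\bullet$ Every form of the Hitchin system is equivalent to $M_{\zeta,\Gamma}(G')$ for some $G'\in\{G,G^\vee\}$, $\zeta\in\cZ(G')$ and $\Gamma\subset H^1(\Si,\cZ(G'))$.\\
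$\bullet\bullet$ The pair $(G',\Gamma)$ is determined by the form. If $D_0=0$, so is $\zeta$. If $D_0\ne0$, all $\zeta$ give equivalent forms.
\end{theor}

\begin{pf}
The period lattice $\Lambda\subset H$ of a form $X$ is invariant under the fundamental group of a dense open subset of $B^\circ$. This group maps onto $\Pi$. Multiplying $\omega$ by $c$ multiplies $\Lambda$ by $c$. So by Theorem \ref{tlat} we may assume that $\Lambda=V_\Gamma(G')$. We rename $G'$ as $G$.

An abelian scheme over a smooth complex variety is determined by its variation of Hodge structure \cite[4.4.3]{De}. Hence the Hamiltonian flows make the generic fiber of $X$ an algebraic torsor under $A_\Gamma$. It belongs to $\Sha(A_\Gamma)$ by Proposition \ref{pmul}. By Theorem \ref{tsha} there is a birational map $\varphi:X\dashrightarrow M_{\zeta,\Gamma}$ over $B$ that commutes with the flows.

Let $\omega'$ be the symplectic form of $M_{\zeta,\Gamma}$. Every function on $B$ has the same Hamiltonian vector field for $\omega$ and for $\varphi^*\omega'$. So the closed form $\varphi^*\omega'-\omega$ is annihilated by all vertical vectors. It is therefore equal to $f^*\beta$, where $\beta$ is a closed rational 2-form. We have to show that $\beta$ has no pole along any hypersurface $Y$.

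We claim that $\cP(\mathcal O_Y)\to\cP(\F_Y)$ is surjective. Consider the map from $\cP$ to the N\'eron model of its generic fiber. By Proposition \ref{psp} it is bijective on the torsion of the special fibers, which is $N^\gamma$ for both. This torsion contains $(\Q/\Z)^{2d-1}$, where $d$ is the dimension of the fibers. So the special fiber of $\cP$ has no unipotent part, and the map of special fibers is injective. It is then an isomorphism, because the dimensions agree and every component of the target contains a torsion point. Thus the map to the N\'eron model is \'etale and surjective, and the claim follows from Hensel's lemma.

Now take a section $\sigma$ of $X$ over $\mathcal O_Y$. By the claim, the image of $\varphi\sigma$ in $M_\zeta^{ad}$ extends to a section $\sigma'$ over $\mathcal O_Y$. The form $\omega'$ comes from $M^{ad}_\zeta$. So $\beta=\sigma'^*\omega'-\sigma^*\omega$ is regular along $Y$. This proves the first statement. If $D_0\ne0$, Theorem \ref{tsha} allows us to choose $\zeta$ arbitrarily.

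An equivalence (\ref{eq}) between two systems of the list multiplies the period lattice by $c$. By Theorem \ref{tlat} we have $c=1$, and the pairs $(G',\Gamma)$ coincide. Then $\varphi$ commutes with the flows, so it is an isomorphism of torsors. If $D_0=0$, the classes $\zeta$ coincide by Theorem \ref{tsha}.
\end{pf}

For $g=1$ we have $H^1(\Si,\cZ)=\cZ\times\cZ$, and counting its subgroups gives Table 1.

\subsection*{Principal polarizations}

In the simply-laced case $V_+$ and $V_-$ are dual by Lemma \ref{ldual}. So the intersection form induces a non-degenerate skew pairing on $V_+/V_-=H^1(\Si,\cZ)$.

\begin{cor}\label{cpol}
A form with a principally polarized generic fiber exists if and only if $G$ is simply laced. In that case $A_\Gamma$ has a principal polarization if and only if $\Gamma$ is its own orthogonal complement in $H^1(\Si,\cZ)$.
\end{cor}

\begin{pf}
A principal polarization of $A_\Gamma$ is an invariant unimodular skew form $\psi$ on $V_\Gamma$. Invariance under (\ref{pl}) implies that $\psi(\cdot,\de)$ is proportional to $\de^*$. Both $\de$ and $\de^*$ are primitive by Proposition \ref{psp}, so $\psi(\cdot,\de)=\pm\de^*$. Hence $|\de_1^*(\de_2)|=|\de_2^*(\de_1)|$ for any two vanishing cycles. If $G$ is not simply laced, this contradicts Lemma \ref{lpair}, for $G$ and for $G^\vee$.

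If $G$ is simply laced, the vanishing cycles form one orbit and span $H$. So $\psi$ is the intersection form up to sign. With the appropriate sign this form is a polarization, by the Riemann bilinear relations. It is unimodular on $V_\Gamma$ exactly when $\Gamma=\Gamma^\perp$. Such subgroups exist, since a non-degenerate alternating pairing on a finite abelian group has a Lagrangian subgroup.
\end{pf}

\section{Characteristic classes and global angle variables}

Over $B^\circ$ the system $M_{\zeta,\Gamma}$ is a bundle of tori. The obstruction to a continuous section, and so to a global choice of origin for the angle variables, is the Chern class $c(M_{\zeta,\Gamma})\in H^2(B^\circ,V_\Gamma)$ of Duistermaat \cite{Du}.

\begin{theor}\label{tang}
Let $D_0=0$. The map $\zeta\mapsto c(M_{\zeta,\Gamma})$ is injective. In particular, $M_{\zeta,\Gamma}$ has a continuous section over $B^\circ$ only for $\zeta=\zeta_0$.
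\end{theor}

\begin{pf}
The torsor $M_{\zeta,\Gamma}$ has finite order. So it is defined by a class in $H^1(B^\circ,H/V_\Gamma)$, and the Chern class is the image of this class under the connecting map. By Theorem \ref{tsha} it suffices to show that the connecting map is injective. We prove that $H^1(\Pi,H)=0$.

Let $\kappa\in H^1(\Pi,H)$, and suppose that $\kappa$ is trivial on all meridians. Then the image of the line $\Q\kappa$ in $H^1(\Pi,H/V_+)$ lies in the finite group (\ref{fin}), so it is zero. Hence $\Q\kappa$ lies in the image of the finitely generated group $H^1(\Pi,V_+)$, and $\kappa=0$.

It remains to prove that $\kappa$ is trivial on a meridian $\gamma$ of a component $Y$ of $B'\setminus B^\circ$. Its restriction is a global section on $Y$ of the local system $H/(\gamma-1)H$, which is dual to $H^\gamma$. By the calculation in Proposition \ref{psp}, with rational coefficients,
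\begin{equation}\label{nod}
H^\gamma=H^1(\Si_{a_0},Q^\vee\otimes\Q)^W,\qquad a_0\in Y .
\end{equation}
We show that this local system has no trivial composition factor.

Take a general $a_0\in Y$, with a double zero at $x$. Restrict (\ref{nod}) to the line $a_t=a_0+t\phi e$, where $\phi\ne0$ is a section of $L_r$ that vanishes at $x$ to order at least two. All but finitely many points of this line lie in $Y$. In case (I) the point $x$ is general, and we take the order to be exactly two. Consider the pull-back map from (\ref{nod}) to the cohomology of the normalization of $\Si_{a_t}$.

The kernel comes from the nodes. In case (II) the stabilizer of a branch is a group of rotations with the same fixed vectors as $W_u$, so the nodes contribute nothing. In case (I) the kernel has rank at most one. The node is $v^2=c(t)z^2+\dots$, where $c(t)$ is a non-constant affine function. A loop around the zero of $c(t)$ exchanges the two branches, and acts on the kernel by $-1$.

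The cohomology of the normalizations is a semisimple local system. Its invariants come from $H^1(S)$, where $S$ is a smooth projective model of the total space of the family \cite[4.1.1, 4.2.6]{De}. So it suffices to show that the reflection representation of $W$ does not occur in $H^1(S)$.

Eliminating $t$, we see that $S$ is birational to the surface in $\gh\otimes L$ defined by $f_i=a_i$ for $i<r$. It is fibered over $\Si$. A general fiber $C$ is the smooth complete model of the preimage of an $e$-line. Each point of $C$ at infinity is fixed by a Coxeter element, which has no fixed vectors. So the reflection representation does not occur in $H^0(C)$ or $H^2(C)$. By the Euler characteristic formula and Lemma \ref{lline}, its multiplicity in $H^1(C)$ is at most
$$
-2r+r+\sum_j\rk u_j=0 .
$$
By the Leray spectral sequence it does not occur in the first cohomology of the part of $S$ where the fibration is smooth. The group $H^1(S)$ embeds in that cohomology, which completes the proof.
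\end{pf}

Together with Theorem \ref{tmain}, this shows that for $D_0=0$ the two classical topological invariants, the monodromy lattice and the Chern class, form a complete set of invariants for the forms of a Hitchin system.

\appendix
\section{Appendix. Reflection groups: facts and notation}

The facts below are standard, see \cite{Bou}.

Let $\gh$ be a Cartan subalgebra of rank $r$, with root system $R$ and Weyl group $W$. We write $Q$, $Q^\vee$ and $P^\vee=\Hom(Q,\Z)$ for the root, coroot and coweight lattices, and $\rho^\vee$ for the half-sum of the positive coroots. Then $\cZ=P^\vee/Q^\vee$.

We identify $\gh^*$ with $\gh$ by the invariant form for which the short roots have square $2$. Under this identification the coroots of $G^\vee$ are the roots of $G$. So $G^\vee=G$ in the simply-laced case. For $B_2$, $F_4$ and $G_2$ we regard $G$ and $G^\vee$ as different, because their coroot lattices in $\gh$ are not proportional.

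The basic invariants $f_1,\dots,f_r$ have degrees $d_1\le\dots\le d_{r-1}<d_r=h$, where $h$ is the Coxeter number. They are coordinates on $\gc=\gh/W$. The discriminant is $\Delta=\prod_{\al\in R}\al$.

\medskip
\textbf{(A1)} For $u\in\gc$ let $R_u$ be the system of roots that vanish at a preimage of $u$. Let $W_u$ be its Weyl group, $Q_u$ its root lattice and $\rk u$ its rank. The lattice $Q_u$ is a direct summand of $Q$. The points with a given conjugacy class of $R_u$ form a smooth connected stratum of codimension $\rk u$. The strata of rank one correspond to the root lengths. Near $u$ the space $\gc$ is the product of the stratum and of the spaces $\gc$ of the irreducible components of $R_u$.

\textbf{(A2)} Up to a constant factor, $\Delta$ is the determinant of the matrix $(df_i,df_j)$, whose entries are polynomials on $\gc$. The vectors $df_i$ at a preimage of $u$ are fixed by $W_u$. So the corank of this matrix at $u$, and hence the multiplicity of $\Delta$ at $u$, is at least $\rk u$.

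\textbf{(A3)} If the reflections in a set of roots generate the Weyl group, then these roots generate the root lattice. Indeed, their span is $W$-stable. The set also meets every $W$-orbit of roots, since for each orbit there is a character of $W$ that is non-trivial only on the reflections of that orbit.

\textbf{(A4)} A Coxeter element has no non-zero fixed vectors, and it has a regular eigenvector with eigenvalue $e^{2\pi i/h}$. The number of roots is $rh$.

\textbf{(A5)} For the dihedral groups of types $A_2$, $B_2$, $G_2$ put $m=3,4,6$. In suitable complex coordinates $v,w$ the basic invariants are $\xi=vw$ and $\eta=(v^m+w^m)/2$, and $\Delta$ is proportional to $\eta^2-\xi^m$. A real chamber maps onto the region $\xi>0$, $|\eta|<\xi^{m/2}$.

\end{document}
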